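\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rem}{\medskip\noindent\textbf{Remark.} }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\LARGE Conserved currents and Baxterisation\\[.2cm] in ribbon categories}\\[1cm]
{\large\textbf{Abstract}}
\end{center}
Fendley has shown how a braided tensor category gives rise to fractional-spin currents, whose conservation is a linear condition on the Boltzmann weights of a lattice model. He left open whether this condition implies integrability. We prove that it does for every simple object of a unitary ribbon category: if a conserved current of simple type determines the weights in the braid limit, then the weights satisfy the Yang--Baxter equation. Fusion multiplicities are allowed, and in their absence, unitarity is not needed. Behind this lies a finite criterion for Jones's Baxterisation problem. In any semisimple ribbon category, the nondegenerate Baxterisations of the braiding of a simple object are classified by the nondegenerate solutions of one quadratic relation on three strands. For a large class of objects, Baxterisability then amounts to equality in a universal bound on a single $6j$-symbol.

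\tableofcontents

\section{Introduction}

Jones \cite{Jones90} gave the name \textit{Baxterisation} to the passage from a braid-group representation to a spectral-parameter dependent solution of the Yang--Baxter equation. The most productive way of doing this is linear. It goes back to Jimbo \cite{Jimbo86} and was developed into the tensor product graph method in \cite{ZGB91,DGZ94}. On the lattice, the linear equations express the conservation of a non-local current \cite{BF91}, also known as discrete holomorphicity \cite{Cardy09,IWWZ13}. Fendley \cite{Fendley21} formulated them in a general braided tensor category, with no quantum group in the background. He found their solutions to be typically integrable, and pointed out that he had no proof that a conserved current always implies integrability. Here, we supply a proof.

To state the results, let $V$ be a simple object of a semisimple ribbon category with braiding $c$, and write $A_n=\End(V^{\ot n})$ and $b=c_{V,V}$. For $Z\in A_2$, we let $Z_i$ denote $Z$ acting on the strands $i$ and $i+1$. A \textit{Baxterisation} of $b$ is a series $R(t)\in A_2[[t]]$ with $R(0)=b$ that satisfies the Yang--Baxter equation (YBE)
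\be\label{YBE}
 R_1(s)R_2(st)R_1(t)=R_2(t)R_1(st)R_2(s).
\ee
As in \cite{PR23}, it is \textit{specious} if it is a scalar series times $b$.

A \textit{current} of type $\psi$ is a morphism $W:V\to V\ot\psi$. With $W_2=1_V\ot W$ and $W^-=bW_2b^{-1}$, its \textit{conservation law} reads
\be\label{cons}
 R(t)\,(W_2+tW^-)=(tW_2+W^-)\,R(t).
\ee
We call $W$ \textit{nondegenerate} if only the scalars in $A_2$ commute with $W_2$, that is, if \eqref{cons} determines $R$ up to a factor at $t=0$. If $V\ot V$ is multiplicity-free, this says that the tensor product graph is connected. Some such condition is unavoidable, as a current acting on one factor of $V'\boxtimes V''$ places no constraint on the weights of the other.

\begin{thm}\label{thm:1}
Let $V$ and $\psi$ be simple objects of a unitary ribbon category, and let $W\neq0$ be a nondegenerate current of type $\psi$. Then, \eqref{cons} has a nonzero solution if and only if some morphism $x:\psi\ot V\to V$ satisfies
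\be\label{D}
 (x\ot1_\psi)(1_\psi\ot W)-Wx=c_{\psi,V}-c_{V,\psi}^{-1}.
\ee
In that case, the solution is unique up to a scalar function, can be chosen rational with $R(0)=b$, and satisfies the YBE \eqref{YBE}.
\end{thm}

Fendley works without fusion multiplicities. In that setting, we also show that \eqref{cons} implies \eqref{YBE} for every nondegenerate current, without assuming unitarity or that $\psi$ is simple (Proposition \ref{prop:mf}).

Theorem \ref{thm:1} rests on a general criterion for Baxterisability. After division by a scalar series, a non-specious Baxterisation takes the form $R(t)=b\,(1+t^kr+\cdots)$ with $k\geq1$, $r\neq0$ and $\tr r=0$, and we call $r$ its \textit{leading coefficient}. We say that $r\in A_2$ is \textit{nondegenerate} if each of the conditions $[Z_1,r_2]=0$ and $[r_1,Z_2]=0$ forces $Z\in A_2$ to be scalar.

\begin{thm}\label{thm:2}
Let $V$ be a simple object of a semisimple ribbon category. The leading coefficient of every non-specious Baxterisation of $b$ satisfies
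\be\label{YBR}
 r_1r_2-r_2r_1=b_1^{-1}r_2b_1-b_1r_2b_1^{-1}.
\ee
Conversely, every nondegenerate traceless solution $r\neq0$ of \eqref{YBR} is the leading coefficient of a rational Baxterisation $R_r(t)=b\,(1+tr+\cdots)$. Up to scalar series, the Baxterisations with leading coefficient $r$ are the $R_r(t^k)$, $k\geq1$.
\end{thm}

Our strategy comes from Poncini and Rasmussen \cite{PR23}. For singly generated planar algebras, they showed that the YBE forces a three-strand relation free of spectral parameters, called a \textit{Yang--Baxter relation} (YBR), and that each algebra with such a relation can be Baxterised. Their converse goes case by case through Liu's classification \cite{Liu15}. The relation \eqref{YBR} is our YBR, and an induction takes the place of the classification.

Earlier sufficient conditions for Baxterisability require a particular algebra, such as a Hecke or Birman--Wenzl--Murakami algebra \cite{Jones90,CGX91}, a quantum affine algebra \cite{Jimbo86}, or a graded Hopf algebra \cite{DFI07}. Likewise, integrability has been derived from discrete holomorphicity in particular models \cite{AB,IWWZ13}. The usual argument, due to Jimbo, compares the two sides of the YBE as intertwiners of a triple tensor product, and is completed by showing that this product is irreducible. We borrow the comparison. Irreducibility under a single current, however, already fails for the Ising model, and we replace it by a trace identity. Theorem \ref{thm:2} may be compared with the recent proof that the Reshetikhin condition suffices for the integrability of spin chains \cite{SSI26}. That result concerns operators on vector spaces, expanded about a point where $R$ is the identity, and is not used here.

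The remaining sections are arranged as follows. In Section \ref{sec:rib}, we collect the facts we need about currents, including the trace identity. In Section \ref{sec:YBR}, we treat the multiplicity-free case and prove Theorem \ref{thm:2}. In Section \ref{sec:cur}, we prove Theorem \ref{thm:1}. In Section \ref{sec:crit}, we derive explicit criteria for Baxterisability, and in Section \ref{sec:disc}, we discuss the scope of the results.

\section{Ribbon categories}\label{sec:rib}

\subsection{Conventions}

Throughout, $\Cc$ is a strict semisimple $\Cbb$-linear ribbon category with simple unit $\one$ and twist $\theta$, see \cite{Turaev,EGNO}. We call it \textit{unitary} if it has a dagger for which the braiding is unitary and $\tr(f^\dagger f)>0$ for all $f\neq0$. The object $V$ is simple, so $d=\dim V\neq0$. The partial traces over the leftmost and rightmost factors are denoted by $\tr_L$ and $\tr_R$. Identity factors are often suppressed.

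The two ways of passing $\psi$ across an object $X$ are
\[
 c^+_{\psi,X}=c_{\psi,X},\qquad c^-_{\psi,X}=c_{X,\psi}^{-1},
\]
and we write $c^\pm=c^\pm_{\psi,V}$. They are natural in $X$ and satisfy
\be\label{hex}
 c^\pm_{\psi,X\ot Y}=(1_X\ot c^\pm_{\psi,Y})(c^\pm_{\psi,X}\ot1_Y),\qquad \tr_Lc^\pm_{\psi,\psi}=\theta_\psi^{\pm1}.
\ee
We have $\theta_{\psi\ot V}=(c^-)^{-1}c^+(\theta_\psi\ot\theta_V)$. Since $\theta$ is natural and $\theta_V$ is a scalar, every $U:V\to\psi\ot V$ therefore satisfies
\be\label{twist}
 c^-U=c^+(\theta_\psi\ot1)U.
\ee

For $Z\in A_2$, the naturality of the braiding gives $b_1b_2Z_1=Z_2b_1b_2$ and $b_2b_1Z_2=Z_1b_2b_1$. We can thus define
\be\label{pm}
 Z^\pm:=b_1^{\mp1}Z_2b_1^{\pm1}=b_2^{\pm1}Z_1b_2^{\mp1}\in A_3,
\ee
so that \eqref{YBR} reads $[r_1,r_2]=r^+-r^-$. Reversing the order of the tensor product gives another ribbon category with the same $b$. On $A_3$, this \textit{reflection} acts by $Z_1\leftrightarrow Z_2$, $Z^+\leftrightarrow Z^-$ and $\tr_L\leftrightarrow\tr_R$, so it preserves \eqref{YBR}.

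We will repeatedly use the \textit{crossed-channel decomposition}
\be\label{cross}
 \bigoplus_\varphi\Hom(X,X'\ot\varphi)\ot\Hom(\varphi\ot Y,Y')\ \cong\ \Hom(X\ot Y,X'\ot Y'),
\ee
given by $y\ot x\mapsto y\star x:=(1_{X'}\ot x)(y\ot1_Y)$, where $\varphi$ runs over the simple objects. It follows from semisimplicity, after bending the left strands one way and the right strands the other. For $X=X'=V$, the trace $\tr_L$ annihilates the terms with $\varphi\neq\one$, so the $\varphi=\one$ component of a morphism $Z$ is $d^{-1}1_V\ot\tr_LZ$. The reflected statement holds for $Y=Y'=V$.

\subsection{Currents}

A \textit{left current} of type $\varphi$ is a morphism $x:\varphi\ot V\to V$. For a current $W$ of type $\psi$, we set
\[
 [x,W]:=(x\ot1_\psi)(1_\varphi\ot W)-Wx,
\]
so that \eqref{D} reads $[x,W]=c^+-c^-$. By bending its leg, a left current may also be presented as a morphism $U:V\to\varphi^*\ot V$. It then commutes with $W$ if and only if $(1\ot W)U=(U\ot1)W$. Nondegeneracy of left currents is defined by reflection.

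\begin{lem}\label{lem:nd}
For a current $W$, the following are equivalent:
\begin{itemize}
\item[(a)] $W$ is nondegenerate.
\item[(b)] No nonzero left current of simple type $\varphi\neq\one$ commutes with $W$.
\item[(c)] For every $X$, each $Z\in\End(X\ot V)$ commuting with $1_X\ot W$ has the form $Z'\ot1_V$.
\end{itemize}
\end{lem}
\begin{proof}
Write $Z=\sum_iy_i\star x_i$ with the $y_i$ linearly independent. Then, $[Z,1_X\ot W]=\sum_iy_i\star[x_i,W]$, so (b) implies (c). Taking $X=V$ shows that (c) implies (a). If $x$ violates (b), semisimplicity and the braiding provide a nonzero $y:V\to V\ot\varphi$, and $y\star x$ is a non-scalar element commuting with $W_2$.
\end{proof}

\begin{lem}\label{lem:sym}
Let $U:V\to\psi\ot V$ and $U':V\to\zeta\ot V$, with $\psi$ and $\zeta$ simple. Then, $U$ commutes with the current $c^+_{\zeta,V}U'$ if and only if $U'$ commutes with the current $c^+_{\psi,V}U$.
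\end{lem}
\begin{proof}
By naturality and \eqref{hex}, $U$ commutes with $c^\pm_{\zeta,V}U'$ if and only if
\[
 (1_\psi\ot U')U=(c^\pm_{\zeta,\psi}\ot1)(1_\zeta\ot U)U'.
\]
The two signs give equivalent conditions, by \eqref{twist}. Since $(c^-_{\zeta,\psi})^{-1}=c^+_{\psi,\zeta}$, the condition with the lower sign is the one with the upper sign after interchanging $U$ and $U'$.
\end{proof}

For a current $W$, we define $W^\pm=b^{\mp1}W_2b^{\pm1}$. Naturality gives
\be\label{Wpm}
 W^\pm=(1\ot c^\pm)(W\ot1)=W\star c^\pm.
\ee

\rem By bending its right strand, any $r\in A_2$ may be regarded as a current of type $V\ot V^*$, with $W_2$ and $W^\pm$ corresponding to $r_2$ and $r^\pm$. Statements about currents thus apply to $r$, as do their reflections.

\subsection{A trace identity}

\begin{lem}\label{lem:trace}
For every current $W$ and every $Z\in A_2$, we have $\tr_L(W^+Z)=\tr_L(ZW^-)$. In particular, for $Z,F\in A_2$,
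\be\label{trace}
 \tr_L(F^+Z_1)=\tr_L(Z_1F^-),\qquad \tr_R(F^-Z_2)=\tr_R(Z_2F^+).
\ee
\end{lem}
\begin{proof}
Let $U=\tr_L\big((W\ot1)Z\big):V\to\psi\ot V$. By \eqref{Wpm}, $\tr_L(W^+Z)=c^+U$. In
\[
 \tr_L(ZW^-)=\tr_L\big((Z\ot1_\psi)(1_V\ot c^-)(W\ot1_V)\big),
\]
we use cyclicity to move $W$ around the closed strand. The result is a left trace over $V\ot\psi$, and carrying out the trace over $V$ leaves the left trace over $\psi$ of
\[
 (U\ot1_\psi)\,c^-=(1_\psi\ot c^-)(c^-_{\psi,\psi}\ot1_V)(1_\psi\ot U).
\]
By \eqref{hex}, this trace is $c^-(\theta_\psi^{-1}\ot1)U$, which equals $c^+U$ by \eqref{twist}. Regarding $F$ as a current gives the first identity in \eqref{trace}, and the second is its reflection.
\end{proof}

\section{Yang--Baxter relation}\label{sec:YBR}

\subsection{Expansion about the braid limit}

We write $R(t)=bS(t)$. The conservation law \eqref{cons} then becomes
\be\label{consS}
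 (W_2+tW^+)\,S(t)=S(t)\,(W_2+tW^-).
\ee

\begin{lem}\label{lem:uniq}
For nondegenerate $W$, the solutions of \eqref{consS} in $A_2((t))$ form a space of dimension at most one over $\Cbb((t))$. If it is nonzero, it is spanned by a rational solution with $S(0)=1$. The same holds if $tW^\pm$ is replaced by $t^kW^\pm$, $k\geq1$.
\end{lem}
\begin{proof}
The lowest coefficient of a nonzero solution commutes with $W_2$, so it is a nonzero scalar. Hence, the trace is injective on the solution space. As the equations are linear with polynomial coefficients, this space has a basis over $\Cbb(t)$.
\end{proof}

In particular, \eqref{cons} has a nonzero solution in $A_2((t))$ if and only if it has one for infinitely many values $t\in\Cbb$, so the formal setting is no restriction.

Moving the braids to the left with \eqref{pm}, we find that the left-hand side of \eqref{YBE} minus the right-hand side equals $b_1b_2b_1Y(s,t)$, where
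\be\label{Y}
 Y(s,t):=S_2(s)S^+(st)S_1(t)-S_1(t)S^-(st)S_2(s).
\ee
We call $Y$ the \textit{defect}. Reflection sends $Y(s,t)$ to $-Y(t,s)$.

\begin{prop}\label{prop:nec}
Let $R(t)=b\,(1+t^kr+\cdots)$ be a Baxterisation. Then, $r$ satisfies \eqref{YBR}, and
\be\label{Ck}
 (r_2+t^kr^+)S_1(t)=S_1(t)(r_2+t^kr^-).
\ee
\end{prop}
\begin{proof}
The coefficient of $s^k$ in $Y=0$ is \eqref{Ck}, and the coefficient of $t^k$ in \eqref{Ck} is \eqref{YBR}.
\end{proof}

\subsection{The defect}

\begin{lem}\label{lem:defect}
Let $S(t)\in1+tA_2[[t]]$.
\begin{itemize}
\item[(i)] We have $\tr_RY(s,t)=[M(s,t),S(t)]$, where $M(s,t)=\tr_R\big(S_2(s)S^+(st)\big)$.
\item[(ii)] If $S$ satisfies \eqref{consS} for a nondegenerate current and $Y\neq0$, then the homogeneous part of $Y$ of lowest degree in $(s,t)$ has the form $Y'\ot1_V$.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) follows from \eqref{Y} and the second identity in \eqref{trace}.

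For (ii), let $W^{(i)}:V^{\ot3}\to V^{\ot3}\ot\psi$ denote $W$ applied to strand $i$, with $\psi$ then passed across the strands to its right using $c^-$. By \eqref{Wpm}, $W^{(i)}=b_iW^{(i+1)}b_i^{-1}$. Put $J(z_1,z_2,z_3)=\sum_iz_iW^{(i)}$. Now, $R_1$ commutes with $W^{(3)}$, and $R_2$ commutes with $W^{(1)}$ by naturality. It thus follows from \eqref{cons} that $R_i(z_i/z_{i+1})$ intertwines $J(z_1,z_2,z_3)$ with the same expression with $z_i$ and $z_{i+1}$ interchanged. Applying this three times to each side of \eqref{YBE} gives
\[
 b_1b_2b_1Y\,J(st,s,1)=J(1,s,st)\,b_1b_2b_1Y.
\]
The constant terms of $J(st,s,1)$ and $J(1,s,st)$ are $W^{(3)}$ and $W^{(1)}$, and $W^{(1)}b_1b_2b_1=b_1b_2b_1W^{(3)}$. Hence, the lowest part of $Y$ commutes with $W^{(3)}$, and Lemma \ref{lem:nd}(c) applies.
\end{proof}

This already settles the multiplicity-free case, for arbitrary $\Cc$ and $\psi$.

\begin{prop}\label{prop:mf}
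Suppose $V\ot V$ is multiplicity-free and $W$ is a nondegenerate current. Then, every solution of \eqref{cons} satisfies the YBE.
\end{prop}
\begin{proof}
By Lemma \ref{lem:uniq}, we may assume that $S(0)=1$. As $A_2$ is commutative, Lemma \ref{lem:defect}(i) gives $\tr_RY=0$. If $Y$ had a nonzero lowest part $Y'\ot1$, then $\tr_RY$ would contain the nonzero term $dY'$.
\end{proof}

\rem Here, we can write $b=\sum_\alpha b_\alpha\pi_\alpha$ and $R=\sum_\alpha R_\alpha\pi_\alpha$, where the $\pi_\alpha$ are the minimal idempotents of $A_2$. The tensor product graph joins $\alpha$ and $\beta$ if $\pi_\alpha W_2\pi_\beta\neq0$, and \eqref{cons} is the familiar rule \cite{ZGB91,Fendley21}
\be\label{edge}
 \frac{R_\alpha(t)}{R_\beta(t)}=\frac{t\,b_\beta+b_\alpha}{b_\beta+t\,b_\alpha}
\ee
on each edge. Thus, consistent weights on a connected graph always solve the YBE.

\subsection{Integrating the relation}

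We now fix a nondegenerate solution $r$ of \eqref{YBR}. For $Z\in A_2$, let
\[
 a(Z):=r^+Z_1-Z_1r^-,\qquad a'(Z):=Z_2r^+-r^-Z_2.
\]
We seek $S(t)=\sum_{k\geq0}t^kS^{(k)}$ with $S^{(0)}=1$ and
\be\label{rec}
 [S^{(k)}_1,r_2]=a(S^{(k-1)}),\qquad [r_1,S^{(k)}_2]=a'(S^{(k-1)}),\qquad k\geq1.
\ee
The first family of equations is the conservation law \eqref{consS} for the current $r$, and the second is its reflection. For $k=1$, both are solved by $S^{(1)}=r$.

\begin{lem}\label{lem:closed}
Suppose $S^{(0)},\ldots,S^{(k-1)}$ satisfy \eqref{rec}. Then, $a=a(S^{(k-1)})$ and $a'=a'(S^{(k-1)})$ satisfy
\be\label{closed}
 [r_1,1\ot a]=[a'\ot1,r_3]\quad\text{in }A_4.
\ee
\end{lem}
\begin{proof}
For signs $\epsilon$ and $\eta$, let $r^{\epsilon\eta}=b_3^\eta b_2^\epsilon r_1b_2^{-\epsilon}b_3^{-\eta}$. By \eqref{pm} and \eqref{YBR},
\begin{align*}
 [r_1,1\ot r^\eta]&=b_3^\eta\,[r_1,r_2]\,b_3^{-\eta}=r^{+\eta}-r^{-\eta},\\
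 [r^\epsilon\ot1,r_3]&=b_1^{-\epsilon}\,[r_2,r_3]\,b_1^\epsilon=r^{\epsilon+}-r^{\epsilon-},\\
 [r^+\ot1,1\ot r^-]&=b_2\,[r_1,r_3]\,b_2^{-1}=0,\\
 [r^-\ot1,1\ot r^+]&=b_2^{-1}\,[r_1,r_3]\,b_2=0.
\end{align*}
Consequently, $P^\pm=r_3+t\,(1\ot r^\pm)$ and $Q^\pm=r_1+t\,(r^\pm\ot1)$ satisfy
\[
 [Q^+,P^-]=[Q^-,P^+]=tN,\qquad N:=r^{++}-r^{--}.
\]
For every $Z\in A_2$, we have $Z_2b_3^\epsilon b_2^\epsilon=b_3^\epsilon b_2^\epsilon Z_3$ and $[Z_3,r_1]=0$, so $Z_2$ commutes with $N$.

On $A_4[t]$, define $D(F)=FP^--P^+F$ and $D'(F)=Q^-F-FQ^+$. Then,
\[
 D'D(F)-DD'(F)=F[Q^+,P^-]-[Q^-,P^+]F=t\,[F,N].
\]
This vanishes for $F=\sum_{j<k}t^jS^{(j)}_2$. For the same $F$, \eqref{rec} gives $D(F)=-t^k(1\ot a)$ and $D'(F)=-t^k(a'\ot1)$. The coefficient of $t^k$ in $D'D(F)=DD'(F)$ is therefore \eqref{closed}.
\end{proof}

\begin{lem}\label{lem:exact}
Let $a,a'\in A_3$ satisfy \eqref{closed} and $\tr_La=\tr_Ra'=0$. Then, $a=[Z_1,r_2]$ and $a'=[r_1,Z_2]$ for some $Z\in A_2$.
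\end{lem}
\begin{proof}
For simple $\varphi$, consider the linear maps
\begin{align*}
 \partial&:\Hom(\varphi\ot V,V)\to\Hom(\varphi\ot V^{\ot2},V^{\ot2}),& \partial x&=(x\ot1)(1_\varphi\ot r)-r(x\ot1),\\
 \partial'&:\Hom(V,V\ot\varphi)\to\Hom(V^{\ot2},V^{\ot2}\ot\varphi),& \partial'y&=(r\ot1_\varphi)(1\ot y)-(1\ot y)r.
\end{align*}
For $\varphi\neq\one$, both are injective, by Lemma \ref{lem:nd} and its reflection. In terms of \eqref{cross}, we have $[Z_1,r_2]=(\mathrm{id}\ot\partial)Z$ and $[r_1,Z_2]=(\partial'\ot\mathrm{id})Z$.

We decompose $a$ by cutting after its first strand, and $a'$ by cutting before its last strand. The $\varphi=\one$ components vanish, by the trace conditions. Cut between its second and third strands, \eqref{closed} reads
\[
 (\partial'\ot\mathrm{id})a_\varphi=(\mathrm{id}\ot\partial)a'_\varphi.
\]
This common value lies in $\operatorname{im}\partial'\ot\operatorname{im}\partial$, so it equals $(\partial'\ot\partial)Z_\varphi$ for some $Z_\varphi$. For $\varphi\neq\one$, injectivity gives $a_\varphi=(\mathrm{id}\ot\partial)Z_\varphi$ and $a'_\varphi=(\partial'\ot\mathrm{id})Z_\varphi$. We take $Z=\sum_{\varphi\neq\one}Z_\varphi$.
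\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The necessity of \eqref{YBR} is part of Proposition \ref{prop:nec}. Conversely, let $r$ be a nondegenerate solution. By \eqref{trace}, $\tr_La(Z)=\tr_Ra'(Z)=0$ for all $Z\in A_2$. Lemmas \ref{lem:closed} and \ref{lem:exact} therefore yield, by induction, a series $S(t)=1+tr+\cdots$ satisfying \eqref{rec}.

Suppose its defect $Y$ is nonzero. By Lemma \ref{lem:defect}(ii) and its reflection, the lowest part of $Y$ has both forms $Y'\ot1$ and $1\ot Y''$. Applying $\tr_R$ shows that $Y'$ is scalar, so $\tr Y\neq0$. However, Lemma \ref{lem:defect}(i) gives $\tr Y=\tr\,[M,S]=0$. Hence, $Y=0$, and $bS(t)$ is a Baxterisation. By Lemma \ref{lem:uniq}, it is a scalar multiple of a rational one, with the same leading coefficient. The last assertion follows from \eqref{Ck} and Lemma \ref{lem:uniq}.
\end{proof}

\rem If a multiple $\sigma$ of $b$ satisfies a Hecke relation $\sigma-\sigma^{-1}\in\Cbb$, then $r=-\sigma^{-2}$ solves \eqref{YBR}. Since $a(r)=a'(r)=0$, the recursion terminates and returns Jones's solution $\sigma-t\sigma^{-1}$.

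\rem Nondegeneracy cannot be dropped from the converse. Consider the simple representation $V=(\Cbb^2\boxtimes\Cbb^3)\oplus(\Cbb^3\boxtimes\Cbb^2)$ of $(SU(2)\times SU(2))\rtimes\mathbb{Z}_2$, with $b$ the flip. Let $y_{jm}$, respectively $x_{jm}$, be the $m$th spin generator of the $j$th copy of $SU(2)$, restricted to the summand where that copy acts on $\Cbb^2$, respectively $\Cbb^3$. Every $x$ commutes with every $y$, so $r=\sum y_{jm}\ot x_{jm}$ solves \eqref{YBR}. For $r$ to be a leading coefficient, \eqref{Ck} requires
\[
 a(r)=\sum[y_{jm},y_{jn}]\ot x_{jn}\ot x_{jm}
\]
to have the form $[Z_1,r_2]$. This is impossible, as the middle factors of $[Z_1,r_2]$ are trace-orthogonal to all the $x_{jn}$.

\section{Conserved currents}\label{sec:cur}

In this section, $\psi$ is simple, $\theta$ denotes the scalar $\theta_\psi$, and $W\neq0$ is a current of type $\psi$.

\subsection{The dual current}

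We call a solution $x$ of \eqref{D} a \textit{dual current}. The equation is a categorical form of the quantum-group relation $[e,f]\propto K-K^{-1}$, cf.~\cite{Majid99}.

\begin{lem}\label{lem:dual}
\begin{itemize}
\item[(i)] If \eqref{consS} has a solution with $S(0)=1$, even only modulo $t^2$, then $W$ has a dual current.
\item[(ii)] If $x\neq0$ is a dual current, then $r=W\star x$ satisfies \eqref{YBR}, and $W$ and $r$ have the same conservation law. Moreover, $r$ is nondegenerate if $W$ and $x$ are.
\end{itemize}
\end{lem}
\begin{proof}
(i) By \eqref{Wpm}, the coefficient of $t$ in \eqref{consS} is $[S^{(1)},W_2]=W\star(c^+-c^-)$. We expand $S^{(1)}=\sum_iy_i\star x_i$, where the $y_i$ form a basis of the currents of simple type and $y_0=W$. Comparing coefficients of $y_0$ gives $[x_0,W]=c^+-c^-$.

(ii) We have $[r,W_2]=W\star[x,W]=W^+-W^-$. The map $F\mapsto F\star x$ sends $W_2$ to $r_2$ and $W^\pm$ to $r^\pm$, so \eqref{YBR} follows. By \eqref{cross}, this map is injective. The two conservation laws therefore agree, and $[Z_1,r_2]=0$ holds if and only if $Z$ commutes with $W_2$. In the same way, $[r_1,Z_2]=0$ holds if and only if $Z$ commutes with $x\ot1$.
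\end{proof}

\begin{lem}\label{lem:spin}
Write $W=c^+U$. For any $x:\psi\ot V\to V$, let $n$ denote the scalar $xU$. Then,
\be\label{spin}
 \tr\big((c^\pm)^{-1}[x,W]\big)=\pm(\theta^{-1}-1)\,nd.
\ee
If $\Cc$ is unitary, $\theta=1$ and $W$ has a dual current, then $c^+=c^-$.
\end{lem}
\begin{proof}
By \eqref{twist}, $W=c^+U=\theta^{-1}c^-U$. Naturality then gives
\begin{align*}
 (c^+)^{-1}[x,W]&=(1\ot x)(c^-_{\psi,\psi}\ot1)(1\ot U)-Ux,\\
 \theta\,(c^-)^{-1}[x,W]&=(1\ot x)(c^+_{\psi,\psi}\ot1)(1\ot U)-Ux,
\end{align*}
and \eqref{spin} follows from \eqref{hex}. If $\theta=1$ and $x$ is a dual current, then $\tr\big((c^\pm)^{-1}(c^+-c^-)\big)=0$ for both signs. In the unitary case, subtracting these equations shows that $c^+-c^-$ has norm zero.
\end{proof}

Thus, in a unitary category, a conserved current of integer spin braids trivially with $V$.

\subsection{Nondegeneracy of the dual current}

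To apply Theorem \ref{thm:2}, we need the dual current to be nondegenerate. The next lemma is a variant of a standard argument for biprojections, cf.~\cite{Liu16}.

\begin{lem}\label{lem:red}
Let $\Cc$ be unitary, $x:\psi\ot V\to V$, and $\lambda=x\ot1_X$ for some object $X$. If $p$ is the orthogonal projection onto a subobject of $V\ot X$ that is invariant under $\lambda$, then $p\lambda=\lambda(1_\psi\ot p)$.
\end{lem}
\begin{proof}
The endomorphisms $xx^\dagger$ and $\tr_L(x^\dagger x)$ of $V$ have the same trace, so they equal the same scalar $\kappa$. With $\|f\|^2=\tr(f^\dagger f)$, it follows that
\[
 \|p\lambda\|^2=\kappa\tr p=\|\lambda(1\ot p)\|^2.
\]
By invariance, $\lambda(1\ot p)=p\lambda(1\ot p)$. Hence, $\|p\lambda(1\ot(1-p))\|^2=\|p\lambda\|^2-\|p\lambda(1\ot p)\|^2=0$.
\end{proof}

\begin{prop}\label{prop:nd}
Let $\Cc$ be unitary and $\theta\neq1$. If $W$ is nondegenerate, then so is every dual current $x$.
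\end{prop}
\begin{proof}
Let $E=V\ot\psi\ot V^*$, so that $\Hom(X,E)=\Hom(X\ot V,V\ot\psi)$ for all $X$. We regard $W$ as a morphism $\one\to E$, and $c^\pm$ as morphisms $\psi\to E$. The dual current acts on $E$ from both sides: for $m:X\ot V\to V\ot\psi$,
\[
 x\cdot m=(x\ot1_\psi)(1_\psi\ot m),\qquad m\cdot x=m(1_X\ot x).
\]
These actions commute, and $[x,W]=x\cdot W-W\cdot x$. The left action is induced by $x$ on the factor $V$ of $E$, and the right action by the transposed morphism $V^*\ot\psi\to V^*$ on the factor $V^*$.

Let $x^k:\psi^{\ot k}\ot V\to V$ be the $k$-fold iterate of $x$, and let $E'\subseteq E$ be the sum of the images of $c^\pm\cdot x^k$ over $k\geq0$ and both signs. By construction, $E'$ is invariant under the right action. Naturality gives $c^\pm\cdot x=(x\cdot c^\pm)(c^\pm_{\psi,\psi}\ot1)$, so $E'$ is invariant under the left action too. By Lemma \ref{lem:red} and its reflection, the orthogonal projection $p$ onto $E'$ commutes with both actions. Splitting $W=W'+W''$ with $W'=pW$, we obtain
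\be\label{split}
 [x,W']=c^+-c^-,\qquad [x,W'']=0.
\ee

By semisimplicity, $W'$ is a finite sum of terms $c^\pm(1_\psi\ot x^k)(\beta\ot1_V)$ with $\beta:\one\to\psi^{\ot(k+1)}$. Using \eqref{twist}, we can thus write $W'=c^+U'$, where $U'$ is a sum of morphisms of the form $(1_\psi\ot x^k)(\beta\ot1_V)$. In particular,
\be\label{gen}
 \text{every current that commutes with $x$ commutes with $U'$.}
\ee

We claim that $W''=0$. Write $W''=c^+U''$. By \eqref{split} and \eqref{gen}, $W''$ commutes with $U'$, so by Lemma \ref{lem:sym}, $U''$ commutes with $W'$. Since $xU''\in\End(V)$ is a scalar, this gives
\[
 [x,W']\,U''=(xU''\ot1_\psi)W'-W'\,(xU'')=0.
\]
By \eqref{split} and \eqref{twist}, the left-hand side equals $(c^+-c^-)U''=(1-\theta)W''$. As $\theta\neq1$, the claim follows, and $W=c^+U'$.

Finally, let $y=c^+_{\zeta,V}U$ be a current of simple type $\zeta\neq\one$ that commutes with $x$. By \eqref{gen}, it commutes with $U'$, so by Lemma \ref{lem:sym}, $U$ commutes with $W$. Lemma \ref{lem:nd}(b) gives $U=0$. By the reflection of that lemma, $x$ is nondegenerate.
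\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
If \eqref{cons} has a nonzero solution, then Lemmas \ref{lem:uniq} and \ref{lem:dual}(i) provide a dual current. Conversely, let $x$ be a dual current. By Lemma \ref{lem:uniq}, it suffices to exhibit one Baxterisation that satisfies \eqref{cons}.

If $\theta=1$, then $W^+=W^-$ by Lemma \ref{lem:spin} and \eqref{Wpm}, so we can take $R(t)=b$. If $\theta\neq1$, then $c^+\neq c^-$ by \eqref{twist}, so $x\neq0$. By Proposition \ref{prop:nd} and Lemma \ref{lem:dual}(ii), $r=W\star x$ is a nondegenerate solution of \eqref{YBR}. It is nonzero and traceless because $\psi\neq\one$. The Baxterisation $R_r$ from Theorem \ref{thm:2} satisfies the conservation law of $r$, which is that of $W$.
\end{proof}

\rem By Lemma \ref{lem:dual}(i), a current as in Theorem \ref{thm:1} is conserved to all orders in $t$ as soon as it is conserved to first order. For example, \eqref{edge} is then consistent for all $t$ if and only if the numbers $b_\alpha/b_\beta-b_\beta/b_\alpha$ sum to zero around every cycle of the graph.

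\section{Criteria for Baxterisability}\label{sec:crit}

We call $V$ \textit{maximal} if the algebra $V\ot V^*$ has no unital subalgebras other than $\one$ and itself. For such objects, nondegeneracy is automatic.

\begin{cor}\label{cor:max}
Let $V$ be a maximal simple object of a semisimple ribbon category. Then, $b$ has a non-specious Baxterisation if and only if \eqref{D} has a solution with $W\neq0$ and $x\neq0$ for some simple $\psi\neq\one$.
\end{cor}
\begin{proof}
Write the leading coefficient of a Baxterisation as $r=\sum_iy_i\star x_i$, with both families linearly independent. As $\tr r=0$, the type $\one$ does not occur. Applying \eqref{cross} twice, \eqref{YBR} becomes $[x_i,y_j]=\delta_{ij}(c^+-c^-)$, so each pair $(y_i,x_i)$ solves \eqref{D}.

Conversely, let $W\neq0$ have simple type $\psi\neq\one$. The left currents commuting with $W$ define a unital subalgebra of $V\ot V^*$. If it were the whole algebra, then $b$ would commute with $W_2$, giving $W\star c^-=W^-=W_2=1\star W$, in contradiction to \eqref{cross}. Hence, every such $W$ is nondegenerate. By Lemma \ref{lem:sym}, so is every nonzero left current of simple type other than $\one$. Lemma \ref{lem:dual}(ii) and Theorem \ref{thm:2} now apply.
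\end{proof}

Now, let $\Cc$ be unitary, and suppose the simple object $\psi$ occurs exactly once in $V\ot V^*$. Let $U:V\to\psi\ot V$ be an isometry, and set $W=c^+U$. The scalars
\[
 g_\psi:=W^\dagger(U^\dagger\ot1_\psi)(1_\psi\ot W)U,\qquad h_\psi:=\tr(c_{V,\psi}\,c_{\psi,V})
\]
do not depend on the choice of $U$. The first is a $6j$-symbol, and the second is the value of a Hopf link.

\begin{prop}\label{prop:ineq}
If $\theta_\psi\neq1$, then
\be\label{ineq}
 |1-\theta_\psi|^2\ \leq\ \big(1-\operatorname{Re}g_\psi\big)\Big(\dim\psi-\frac{\operatorname{Re}h_\psi}{d}\Big),
\ee
with equality if and only if $W$ has a dual current.
\end{prop}
\begin{proof}
We equip $\Hom(\psi\ot V,V\ot\psi)$ with the inner product $\langle f,f'\rangle=d^{-1}\tr(f^\dagger f')$, and take $x=U^\dagger$. As $\tr_L(x^\dagger x)=1$ and $W^\dagger W=1$, both $(x\ot1)(1\ot W)$ and $Wx$ are unit vectors, and $\langle Wx,(x\ot1)(1\ot W)\rangle=g_\psi$. Together with \eqref{spin} for $n=1$, this gives
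\begin{gather*}
 \langle[x,W],[x,W]\rangle=2(1-\operatorname{Re}g_\psi),\qquad
 \langle c^+-c^-,[x,W]\rangle=2(\theta_\psi^{-1}-1),\\
 \langle c^+-c^-,c^+-c^-\rangle=2\Big(\dim\psi-\frac{\operatorname{Re}h_\psi}{d}\Big).
\end{gather*}
Hence, \eqref{ineq} is the Cauchy--Schwarz inequality for the nonzero vectors $[x,W]$ and $c^+-c^-$. Equality holds precisely when they are proportional. Since $x$ spans $\Hom(\psi\ot V,V)$, this is the solvability of \eqref{D}.
\end{proof}

\begin{cor}
Let $V$ be a maximal simple object of a unitary ribbon category, with $V\ot V^*$ multiplicity-free. Then, $b$ has a non-specious Baxterisation if and only if equality holds in \eqref{ineq} for some simple $\psi\subset V\ot V^*$ with $\theta_\psi\neq1$.
\end{cor}
\begin{proof}
By Corollary \ref{cor:max} and Proposition \ref{prop:ineq}, it remains to exclude $\theta_\psi=1$. In that case, Lemma \ref{lem:spin} gives $[x,W]=0$, which contradicts the nondegeneracy of $W$.
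\end{proof}

To illustrate, let $V=\psi$ be the Fibonacci object. Then, $d=\frac{1+\sqrt5}{2}$, $\theta_\psi=e^{4\pi\mathrm{i}/5}$, $g_\psi=-1/d$ and $h_\psi=-1$. Both sides of \eqref{ineq} equal $\frac{5+\sqrt5}{2}$, in agreement with the integrability of the golden chain.

\section{Discussion}\label{sec:disc}

Carrying the approach of \cite{PR23} over to ribbon categories, we have shown that the YBE reduces to the single relation \eqref{YBR}, and that Fendley's linear method produces solutions of the YBE whenever the current is nondegenerate. Since $R(t)$ is generically invertible, the standard argument then yields commuting transfer operators. In the multiplicity-free case, \eqref{edge} shows that $R(1)$ is scalar, as required for the usual construction of local conserved charges, provided no edge has $b_\alpha=-b_\beta$. We have not established this regularity in general.

Two further cases lie outside our results. The simplicity of $V$ enters through \eqref{twist}, so dilute models are not covered. Nor are planar algebras without a braiding, where currents can still be defined using objects of the Drinfeld centre. In both settings, a natural first step would be to look for a substitute for Lemma \ref{lem:trace}.

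\end{document}
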